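\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\MMSE}{\mathsf{MMSE}}
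\newcommand{\Adv}{\mathsf{Adv}}

\title{Channel universality for low-degree algorithms\\ in hypothesis testing and estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computational thresholds for weak high-dimensional signals are believed to depend on the noise only through its Fisher information. For general priors, this has been proved for the norm of the low-degree likelihood ratio. That norm is a proxy: it can certify that testing fails, but not that it succeeds, and it does not measure estimation error. We prove universality for the low-degree algorithms themselves, at every degree and with sharp constants.
\begin{enumerate}
\item An explicit linear map turns any degree $D$ algorithm for one smooth channel into a degree $D$ algorithm for any other, at $1+\eps$ times the signal strength in Fisher units. For every signal $\bz$ and every estimand, the mean squared error grows by a factor of at most $\exp(O(\|\bz\|_4^4/\eps))$, regardless of $D$ and the dimension. This factor disappears if $O(\|\bz\|_4^4/\eps)$ entries of the signal are revealed on average. In particular, block models of diverging average degree and the corresponding Gaussian spiked matrix models have the same low-degree detection threshold at every degree.
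\item Two comparisons hold exactly. The channel monotonicity of the Morris class extends to the error of every polynomial. For two-valued signals, one channel is better than another for all low-degree tasks if and only if it is \emph{less noisy} in the sense of K\"orner and Marton.
\item If the low-degree likelihood ratio diverges under every conditioning of the signal, then a single polynomial threshold test succeeds in all channels of bounded variance, at a constant multiple of the signal. This gives algorithms matching the known lower bounds, up to constants and at every subexponential runtime, for hypergraph block models with an arbitrary fixed kernel of marginal order at least three.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Low-degree polynomials are a standard model of efficient computation in high-dimensional statistics. Their limits agree with those of the best known algorithms for planted cliques, block models, and spiked matrices and tensors \cite{HS17,Hop18,KWB19,Wei25}. They do not capture every efficient algorithm \cite{Mao26b}, but a low-degree lower bound remains the usual evidence for a statistical-to-computational gap.

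In most of these problems, a structured signal is drawn from a prior and its entries pass independently through a noisy channel. Lesieur, Krzakala, and Zdeborov\'a \cite{LKZ15} predicted that, for weak entries, the channel matters only through its Fisher information. For spiked matrices this \emph{channel universality} has been proved for the mutual information \cite{KXZ16} and for spectral algorithms \cite{PWBM18}. Kunisky \cite{Kun20} computed the low-degree likelihood ratio throughout the Morris class of exponential families and found that its norms are ordered. He asked whether the ordering reflects real differences in computational cost, or whether universality holds. He later showed that for dilute signals the norm depends, up to constants, only on the Fisher information \cite{Kun24a}. Average-case reductions give comparisons that apply to all efficient algorithms \cite{BBH19,LBP24,BH26}, but they lose factors in the signal strength and so do not address sharp thresholds.

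The norm of the low-degree likelihood ratio measures a polynomial's fluctuations under the null distribution only. Whether the polynomial actually solves a problem also depends on its fluctuations under the planted distribution, for which there is usually no explicit orthogonal basis. For this reason, low-degree algorithms and estimation lower bounds are established one model at a time, often with separate arguments for Gaussian and Bernoulli observations \cite{SW22,SW25,FS26}.

We will compare channels without evaluating the performance of any algorithm in either one. We move the algorithm from one channel to the other and control its error separately for each signal. The resulting theorems hold for all priors at once. They concern low-degree algorithms, and we make no claim about all polynomial-time algorithms; Proposition~\ref{prop:no-reduction} shows that the obvious kind of reduction cannot give such a statement with the sharp constant.

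\subsection{Channels and their scores}

A \emph{channel} is a Markov kernel $\sA=(A_z)_{z\in\Sigma}$. For $\bz\in\Sigma^N$ we write $A_{\bz}=A_{z_1}\otimes\cdots\otimes A_{z_N}$. Our comparisons hold, with the same proofs, if each coordinate has its own channel. We abbreviate $\EE_z=\EE_{A_z}$ when the channel is clear.

The following definition says that $z$ measures the signal in units in which the Fisher information is one.

\begin{definition}[Regular channel]\label{def:regular}
Suppose $0\in\Sigma\subseteq[-1,1]$ and each $A_z$ has a positive density $L_z$ with respect to $A_0$. The channel is \emph{$(\eps,C)$-regular on $\Sigma$} if there is a \emph{score} $s$, with $\EE_0s=0$ and $\EE_0s^2=1$, such that for all $z\in\Sigma$,
\begin{equation}\label{eq:regular}
\EE_0[s^2L_z]\le1+\eps,\qquad \EE_0\Big[\frac{s^2}{L_z}\Big]\le1+\eps,\qquad \EE_0\Big[\frac{(L_z-1-zs)^2}{L_z}\Big]\le Cz^4.
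\end{equation}
\end{definition}

Our first examples are the natural exponential families with quadratic variance function (NEF-QVFs), whose variance at mean $x$ is $V(x)=v_0+v_1x+v_2x^2$. Up to affine maps, these are the Gaussian, Poisson, gamma, binomial, negative binomial, and generalized hyperbolic secant families \cite{Mor82}.

\begin{proposition}\label{prop:examples}
In each case below there is a constant $C$ and, for every $\eps>0$, a constant $\tau>0$ such that the channel is $(\eps,C)$-regular on the stated set.
\begin{enumerate}
\item[(a)] An NEF-QVF with null mean $\mu$, parametrized by $z=(x-\mu)/\sqrt{V(\mu)}$, on the set where $|z|\le\tau$ and $|V(x)/V(\mu)-1|\le\tau$. Here $C$ and $\tau$ depend on the family and on $\mu$ only through $v_2$.
\item[(b)] The additive channel $y=z/\sqrt{I}+\text{noise}$, on $|z|\le\tau$. The noise has a positive $C^2$ density $w$ with $(\log w)''$ bounded, and $I=\int(w')^2/w$.
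\item[(c)] A channel with $L_z=1+zs$, where $\EE_0s^2=1$, on the set where $\|zs\|_\infty\le\tau$. Here $C=0$.
\end{enumerate}
\end{proposition}
\noindent
Case (a) includes arbitrarily sparse graphs, provided that the relative change in each edge probability is small. Case (b) includes the hyperbolic secant noise studied in \cite{Kun20}. Case (c) includes sparse noisy XOR, where a clause is observed with probability $\mu$ and has small bias $\beta$, so that $z=\pm\beta\sqrt\mu$.

\subsection{Low-degree algorithms and their error}

A \emph{task} is a pair of random variables $(\bz,\theta)$: a signal $\bz\in\Sigma^N$ and a square-integrable real estimand $\theta$. Given the pair, we observe $\by\sim A_{\bz}$.

\begin{definition}[Low-degree error]
Let $\sF_D$ be the span of the products $\prod_{i\in S}u_i(y_i)$, where $|S|\le D$ and the $u_i$ are bounded and measurable. Set
\[
\MMSE_D(\sA;\bz,\theta):=\inf_{f\in\sF_D}\EE(f(\by)-\theta)^2.
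\]
\end{definition}
\noindent
By density, the infimum is unchanged if we allow all sums of square-integrable functions of at most $D$ coordinates each. These are the functions of \emph{coordinate degree} at most $D$ \cite{Hop18,Kun24a}. They include degree $D$ polynomials applied after any entrywise transformation, provided that the monomials are square-integrable.

Hypothesis testing is a special case. Let $\theta$ be a fair bit and draw $\bz$ from one of two priors according to $\theta$; usually the null prior is the point mass at $\bm 0$. A sequence of functions \emph{strongly separates} the two laws of $\by$ if the difference of its means is much larger than both standard deviations. This is the standard meaning of success for a low-degree test \cite{BEH22,Wei25}. After an affine rescaling of $f$, strong separation at coordinate degree $D$ is exactly the statement that $\MMSE_D\to0$. It implies \emph{strong detection}, meaning that some test has both error probabilities tending to zero.

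\section{Main results}

\subsection{Channel universality}

The channel that receives an algorithm needs less structure than the one that supplies it. We ask only for a statistic $s'$ with
\begin{equation}\label{eq:target}
|\EE_{B_z}s'-z|\le\sqrt{2C}\,z^2,\qquad \Var_{B_z}(s')\le1+\eps.
\end{equation}
For $\eps\le1$, the score of an $(\eps,C)$-regular channel has this property: apply Cauchy--Schwarz to $\EE_zs-z=\EE_0[s(L_z-1-zs)]$. So does $s'=y$ under any centered additive noise of unit variance, however heavy its tails.

\begin{theorem}[Transfer of algorithms]\label{thm:transfer}
Let $0<\eps\le\frac12$ and $\lambda=1+2\eps$. Suppose $\sA$ is $(\eps,C)$-regular on $\Sigma$ with score $s$, and $\sB$ satisfies \eqref{eq:target} on $\lambda\Sigma$. For $f\in\sF_D$, define
\begin{equation}\label{eq:transfer}
f^{\star}(\by'):=\mathop{\EE}_{\by\sim A_{\bm0}}\left[f(\by)\prod_{i=1}^N\Big(1+\frac{s(y_i)s'(y_i')}{\lambda}\Big)\right].
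\end{equation}
Then $f^\star$ is a multilinear polynomial of degree at most $D$ in the $s'(y_i')$. For every $\bz\in\Sigma^N$ and $\theta\in\RR$,
\begin{equation}\label{eq:main}
\EE_{B_{\lambda\bz}}(f^{\star}-\theta)^2\le\exp\left(\frac{50C}{\eps}\|\bz\|_4^4\right)\EE_{A_{\bz}}(f-\theta)^2.
\end{equation}
Suppose that, in addition, each $z_i$ is revealed independently with probability $\min\{1,50Cz_i^4/\eps\}$. Then there is a function of the enlarged observation, of coordinate degree at most $D$ and depending on neither $\bz$ nor $\theta$, for which \eqref{eq:main} holds without the exponential factor.
\end{theorem}

Averaging over $(\bz,\theta)$ gives universality.

\begin{corollary}[Channel universality]\label{cor:universal}
Fix $\eps$, $C$, and $\lambda=1+2\eps$. Consider a sequence of channels as in Theorem~\ref{thm:transfer}, any degrees $D=D(n)$, and any tasks with $\bz\in\Sigma^N$ and $\|\bz\|_4\le\ell_n$ almost surely.
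\begin{enumerate}
\item If $\ell_n=O(1)$ and strong separation is possible at coordinate degree $D$ in $\sA$ with signal $\bz$, then it is possible at coordinate degree $D$ in $\sB$ with signal $\lambda\bz$.
\item If $\ell_n\to0$, then $\MMSE_D(\sB;\lambda\bz,\theta)\le(1+o(1))\MMSE_D(\sA;\bz,\theta)$.
\item If $\ell_n=O(1)$, then $\MMSE_D(\sB^+;\lambda\bz,\theta)\le\MMSE_D(\sA;\bz,\theta)$, where $\sB^+$ is $\sB$ together with $O(1)$ revealed entries on average.
\end{enumerate}
\end{corollary}
\noindent
When both channels come from Proposition~\ref{prop:examples} and its smallness conditions hold with $\tau\to0$, we may take any fixed $\lambda\in(1,2]$, and we may exchange $\sA$ and $\sB$. So the thresholds agree exactly. Both algorithms and lower bounds transfer, and a lower bound against multilinear polynomials in the Gaussian channel already rules out all low coordinate degree functions in all of these channels.

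For a spiked $p$-tensor with entries of order $\delta$, we have $\ell_n^4=O(n^p\delta^4)$. This is bounded at the polynomial-time threshold $\delta\asymp n^{-p/4}$, and it vanishes when $\delta\ll n^{-p/4}$. The corollary therefore covers spiked matrices with any bounded prior, and the whole subexponential regime of tensor PCA. It also passes between dense and sparse observations. A block model whose average degree diverges, however slowly, has the same degree $D$ detection threshold as the Gaussian model with the same $z$-scores. Likewise, noisy XOR with vanishing bias has the same threshold as Rademacher tensor PCA.

The dependence on $\|\bz\|_4$ cannot be removed. Test $\bz=\bm0$ against independent signs $z_i=\pm\delta$. In the symmetric Bernoulli channel the two laws coincide. In the Gaussian channel, $\sum_iy_i^2$ strongly separates them if $N\delta^4\to\infty$, and it reduces the mean squared error by a constant if $N\delta^4=1$. Thus the hypotheses of parts 1 and 2 are needed. Revealing a few entries, as in part 3, is the familiar pinning perturbation of \cite{Mon08}.

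It is well known that the mean and variance of a multilinear polynomial depend only on two moments of its inputs; this underlies the heavy-tailed estimators of \cite{DHS20}. The content of Theorem~\ref{thm:transfer} is that every low-degree function can be replaced by such a polynomial. The kernel in \eqref{eq:transfer} takes both signs. Signed kernels also appear in \cite{LBP24}, where they are modified into Markov kernels to obtain reductions. Leaving the kernel signed is what makes the sharp constant possible.

\begin{proposition}[No sharp reduction]\label{prop:no-reduction}
Let $\bz$ be uniform on $\{\pm\delta\}^N$ with $\delta=N^{-1/3}$, so that $\|\bz\|_4\to0$. Let $\bm b\in\{\pm1\}^N$ be any randomized function of $\by\sim\mathcal N(\bz,\bm I)$. Fix $c>\sqrt{2/\pi}$. The total variation distance between the law of $\bm b$ given $\bz$ and that of independent signs with means $cz_i$, averaged over $\bz$, tends to $1$.
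\end{proposition}

\subsection{Channel monotonicity}

In two settings the comparison is exact, with no assumption that the signal is weak. The first is the Morris class, where the ordering of likelihood ratio norms from \cite[Section~2.2]{Kun20} extends to the performance of individual polynomials.

\begin{theorem}[Monotonicity in the Morris class]\label{thm:morris}
Let $\sA$ and $\sB$ be NEF-QVFs parametrized by their means, and let $\Sigma$ be a set of means common to both. Suppose $v_2^{\sA}\le v_2^{\sB}$, and $V^{\sB}(x)\le V^{\sA}(x)$ for all $x\in\Sigma$. For every polynomial $f$ there is a polynomial $f^\star$ with $\deg f^\star\le\deg f$ such that, for all $\bx\in\Sigma^N$,
\[
\EE_{B_{\bx}}f^\star=\EE_{A_{\bx}}f\qquad\text{and}\qquad\Var_{B_{\bx}}(f^\star)\le\Var_{A_{\bx}}(f).
\]
\end{theorem}
\noindent
For example, Poisson observations with means in $[a,b]$ lie between Gaussian observations of variance $a$ and of variance $b$, for every task and every polynomial degree. The means may be as small as we like, so this applies to Poisson block models of constant average degree.

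The second setting is that of two-valued signals, where we can determine the ordering completely. For a channel $\sA=(A_0,A_1)$ and $\alpha\in(0,1)$, let $A_\alpha:=(1-\alpha)A_0+\alpha A_1$ and
\[
J_{\sA}(\alpha):=\int\frac{(dA_1-dA_0)^2}{dA_\alpha}.
\]
The condition $J_{\sA}\le J_{\sB}$ is the $\chi^2$ form \cite{MP18} of the statement that $\sB$ is \emph{less noisy} than $\sA$ \cite{KM77}.

\begin{theorem}[Two-valued signals]\label{thm:binary}
For channels on $\{0,1\}$ with arbitrary outputs, the following are equivalent:
\begin{enumerate}
\item $J_{\sA}(\alpha)\le J_{\sB}(\alpha)$ for all $\alpha\in(0,1)$.
\item $\MMSE_D(\sB;\bx,\theta)\le\MMSE_D(\sA;\bx,\theta)$ for all $N$, all $D$, and all tasks with $\bx\in\{0,1\}^N$.
\end{enumerate}
Moreover, if $\chi^2(A_1\|A_0)$ and $\chi^2(A_0\|A_1)$ are both at most $\delta^2$, then every $f\in\sF_D$ is matched, in mean squared error on every task, by a multilinear polynomial of degree at most $D$ in $\by\sim\mathcal N(\delta\bx,\bm I)$.
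\end{theorem}
\noindent
Without the degree constraint, this is the classical tensorization of the less noisy order, which underlies information percolation \cite{PW20,AB20}. The theorem shows that it survives at each fixed degree. By the last statement, the Gaussian lower bounds of \cite{SW22,SW25} for recovering a planted submatrix hold for any pair of entry distributions, with the squared mean shift replaced by the larger of the two $\chi^2$-divergences.

\subsection{From the likelihood ratio to a test}

We next ask where the common threshold lies. For a compactly supported prior $\sP$ on $\RR^N$ and $\eta\in(0,1]$, define
\begin{equation}\label{eq:adv}
\Adv_{D,\eta}(\sP)^2:=\inf_{\sP'\le\sP/\eta}\ \sum_{|S|\le D}\Big(\mathop{\EE}_{\bz\sim\sP'}\prod_{i\in S}z_i\Big)^2,
\end{equation}
where the infimum is over probability measures. For $\eta=1$, this is the squared norm of the low-degree likelihood ratio of a Bernoulli model with $z$-scores $\bz$. Smaller $\eta$ allows conditioning the signal on an event of probability at least $\eta$. Conditioning is the usual remedy when rare events inflate the norm \cite{BEH22,CGH22}. We show that, at a constant cost in signal strength and under a variance bound, conditioning on the signal is the only remedy needed.

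\begin{theorem}[A test for every channel]\label{thm:converse}
Let $M>0$ and $\Lambda:=\Adv_{D,\eta}(\sP)$. There is a non-negative polynomial $g$ of degree at most $2D$, depending only on $\sP$, $D$, $\eta$, and $M$, with the following properties.
\begin{enumerate}
\item If the $\xi_i$ are independent with mean $0$ and variance at most $1$, then $\Pr[g(\bxi)\ge\Lambda]\le1/\Lambda$.
\item If $\bz\sim\sP$ and, given $\bz$, the $\xi_i$ are independent with mean $(1+\sqrt M)z_i$ and variance at most $M$, then $\Pr[g(\bxi)<\Lambda]\le\eta+1/\Lambda$.
\end{enumerate}
\end{theorem}
\noindent
In an NEF-QVF, we take $\xi_i$ to be the $z$-score of $y_i$ and $M=\sup V(x)/V(\mu)$. Given its coefficients, $g$ can be evaluated in time $N^{O(D)}$; Remark~\ref{rem:compute} explains how to find suitable coefficients.

\begin{corollary}\label{cor:dichotomy}
Consider testing $\bm0$ against a sequence of priors with $\|\bz\|_4=O(1)$ almost surely, and fix $\eps\le\frac12$, $C$, and $M$.
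\begin{enumerate}
\item If $\Adv_{D,\eta}\to\infty$ for every fixed $\eta$, then thresholding a polynomial of degree at most $2D$ achieves strong detection with signal $(1+\sqrt M)\bz$, for all noise as in Theorem~\ref{thm:converse}.
\item Otherwise, no function of coordinate degree $D$ achieves strong separation with signal $\bz/(1+2\eps)$ in any $(\eps,C)$-regular channel.
\end{enumerate}
\end{corollary}
\noindent
The two parts use different notions of success: part 2 is a lower bound in the standard sense, and does not exclude all threshold tests.

The closest earlier results are those of Nagda and Raghavendra \cite{NR25} and Nagda and Wein \cite{NW26}, who also use added noise to convert a large ratio of moments into a test. The latter lose only a factor $1+\eps$ in Gaussian models, but they require a ratio-of-norms bound and an expansion property of the planted distribution. Theorem~\ref{thm:converse} loses a constant factor and places no such conditions on the prior.

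\subsection{Hypergraph block models at every runtime}

Fix an alphabet $[q]$ and a non-zero symmetric kernel $\phi:[q]^p\to[-1,1]$. Give $n$ vertices independent uniform labels $\sigma_v$. The \emph{marginal order} $p_*$ is the least $j$ for which $\EE[\phi(\sigma_1,\dots,\sigma_p)\mid\sigma_1,\dots,\sigma_j]$ is not identically zero. Kunisky \cite{Kun24b} proposed that such a model behaves like a spiked tensor of order $p_*$, and proved the corresponding lower bounds. We supply the algorithms.

\begin{theorem}\label{thm:gsbm}
Suppose $p_*\ge3$, $D\to\infty$, and $D\le n$. We observe $\xi_e$ for each $p$-subset $e$ of the vertices. Under the null, these are independent with mean $0$ and variance at most $1$. Under the alternative, they are independent given the labels, with mean $\delta\phi(\sigma_e)$ and variance at most $M$. There is a constant $C=C(\phi,M)$ such that, if
\begin{equation}\label{eq:tradeoff}
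\delta^2\ge C\,n^{p_*/2-p}D^{1-p_*/2},
\end{equation}
then strong detection is possible in time $n^{O(D)}$ by thresholding a polynomial of degree at most $2D$.
\end{theorem}
\noindent
For a hypergraph with edge probabilities $\mu(1+\beta\phi(\sigma_e))$, where $\mu\le\frac12$ and $|\beta|\le1$, we may take $M=4$ and $\delta^2=\mu\beta^2/(1-\mu)$. By \cite{Kun24b}, there is a $c>0$ such that coordinate degree $D\le cn$ cannot achieve strong separation when $\delta^2\le c\,n^{p_*/2-p}D^{1-p_*/2}$. So \eqref{eq:tradeoff} is optimal up to the constant. For the parity kernel, this tradeoff was obtained with logarithmic losses by the Kikuchi method \cite{WEM19}, and recently without them \cite{Mao26a,SH26}. We are not aware of an earlier result without such losses for general kernels.

\section{Moving algorithms between channels}

Our strategy is to build a linear map on functions of one observation that fixes constants and is nearly a contraction in $L^2$ at every signal value. Section~\ref{sec:tensor} shows that such maps tensorize, and Sections~\ref{sec:transfer} and~\ref{sec:morris} construct them. Theorem~\ref{thm:binary} needs a map adapted to the prior, which we give in Section~\ref{sec:binary}.

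\subsection{Tensorization}\label{sec:tensor}

\begin{lemma}\label{lem:tensor}
Let $\sU$ be a vector space of functions that contains the constants and lies in every $L^2(A_x)$. Let $K$ be a linear map on $\sU$ with $K1=1$ and
\[
\EE_{B_x}(Ku)^2\le c(x)\,\EE_{A_x}u^2\qquad\text{for all }u\in\sU\text{ and }x\in\Sigma.
\]
Then $K^{\otimes N}$ does not increase coordinate degree. For all $f\in\sU^{\otimes N}$, $\bx\in\Sigma^N$, and $\theta\in\RR$,
\[
\EE_{B_{\bx}}(K^{\otimes N}f-\theta)^2\le\Big(\prod_{i=1}^Nc(x_i)\Big)\EE_{A_{\bx}}(f-\theta)^2.
\]
\end{lemma}
\begin{proof}
Since $K1=1$, the map $K^{\otimes N}$ sends $\prod_{i\in S}u_i$ to $\prod_{i\in S}Ku_i$, and sends $f-\theta$ to $K^{\otimes N}f-\theta$. Apply $K$ to $f-\theta$ one coordinate at a time. At step $i$, for fixed values of the other coordinates, the current function of $y_i$ lies in $\sU$. Use the hypothesis and integrate over the other coordinates.
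\end{proof}
\noindent
In particular, if $K$ preserves means and does not increase variances, then we may take $c\equiv1$.

\subsection{Regular channels: Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For bounded $u$, let
\[
a:=\EE_0u,\qquad b:=\EE_0[us],\qquad Ku:=a+bs'/\lambda.
\]
Then $K1=1$ and $f^\star=K^{\otimes N}f$, which gives the claim about degree. Fix $z\in\Sigma$, and let $m$ and $\sigma^2$ be the mean and variance of $u$ under $A_z$.

\medskip
\emph{Step 1: The variance contracts.}
As $\EE_0s=0$, we have $b=\EE_0[(u-m)\sqrt{L_z}\cdot s/\sqrt{L_z}]$. By Cauchy--Schwarz and \eqref{eq:regular}, $b^2\le(1+\eps)\sigma^2$. Using \eqref{eq:target} and $(1+\eps)/\lambda\le1-\eps/2$,
\begin{equation}\label{eq:var}
\Var_{B_{\lambda z}}(Ku)\le\frac{(1+\eps)^2}{\lambda^2}\sigma^2\le\Big(1-\frac\eps2\Big)\sigma^2.
\end{equation}

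\emph{Step 2: The bias is controlled by the variance.}
The function $L_z-1-zs$ has mean zero under $A_0$. Therefore
\[
|m-a-zb|=\big|\EE_0[(u-m)(L_z-1-zs)]\big|\le\sqrt C\,z^2\sigma.
\]
Also, $|\EE_{B_{\lambda z}}s'/\lambda-z|\le\sqrt{2C}\lambda z^2$. Let $\Delta_z(u):=m-\EE_{B_{\lambda z}}Ku$. Since $\eps\le\frac12$ and $\lambda\le2$, we get $|\Delta_z(u)|\le(1+2\sqrt3)\sqrt C\,z^2\sigma\le5\sqrt C\,z^2\sigma$. With $\kappa:=50Cz^4/\eps$, this reads
\begin{equation}\label{eq:bias}
\Delta_z(u)^2\le\frac{\kappa\eps}{2}\sigma^2.
\end{equation}

\emph{Step 3: Absorbing the bias.}
If $\kappa>0$, then $(m-\Delta)^2\le(1+\kappa)m^2+(1+\kappa^{-1})\Delta^2$. By \eqref{eq:var} and \eqref{eq:bias},
\[
\EE_{B_{\lambda z}}(Ku)^2\le(1+\kappa)m^2+\frac{(1+\kappa)\eps}{2}\sigma^2+\Big(1-\frac\eps2\Big)\sigma^2\le(1+\kappa)\EE_zu^2.
\]
If $\kappa=0$, the bias vanishes and the same bound holds. Lemma~\ref{lem:tensor} with $c(z)=1+\kappa\le e^\kappa$ gives \eqref{eq:main}.

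\medskip
\emph{Step 4: Correcting the bias.}
Suppose $z$ is revealed with probability $\pi=\min\{1,\kappa\}$. Define $K^+u:=Ku+\Delta_z(u)/\pi$ when $z$ is revealed, and $K^+u:=Ku$ otherwise. This is a function of the enlarged observation. It is linear in $u$, and $K^+1=1$. Its mean is exactly $m$, including when $\kappa=0$.

Given $z$, the correction is independent of $Ku$. Its variance is zero if $\pi\in\{0,1\}$, and otherwise is at most $\Delta_z(u)^2/\kappa\le\eps\sigma^2/2$. By \eqref{eq:var}, the variance of $K^+u$ is at most $\sigma^2$. Lemma~\ref{lem:tensor} now applies with $c\equiv1$.
\end{proof}

\subsection{The Morris class: Proofs of Theorem~\ref{thm:morris} and Proposition~\ref{prop:examples}}\label{sec:morris}

Here we index an NEF-QVF by its mean. Write $z_x(t):=(t-x)/\sqrt{V(x)}$ and $\widehat a_k:=\prod_{j=0}^{k-1}(1+v_2j)$. We use the following result of Morris \cite{Mor82}, in the normalization of \cite[Section~3.1]{Kun20}. The measure $A_x$ has orthonormal polynomials $\widehat p_k(\,\cdot\,;x)$ exactly for those $k$ with $\widehat a_k>0$, and
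\begin{equation}\label{eq:morris}
\EE_{A_t}\,\widehat p_k(\,\cdot\,;x)=\sqrt{\widehat a_k/k!}\;z_x(t)^k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:morris}]
For a univariate polynomial $u$, let $\widetilde u(t):=\EE_{A_t}u$. Expand $u$ in the $\widehat p_k(\,\cdot\,;x)$ and apply \eqref{eq:morris}. This shows that $\widetilde u$ is a polynomial of degree at most $\deg u$, and that $\widehat a_k>0$ for all $k\le\deg\widetilde u$. Comparing Taylor coefficients at $x$ gives the classical formula (see \cite{Mor83})
\begin{equation}\label{eq:morris-var}
\Var_{A_x}(u)=\sum_{k=1}^{\deg\widetilde u}\frac{V(x)^k}{k!\,\widehat a_k}\,\widetilde u^{(k)}(x)^2.
\end{equation}
For these $k$, we have $\widehat a_k^{\sB}\ge\widehat a_k^{\sA}>0$. By \eqref{eq:morris} for $\sB$, there is a unique polynomial $Ku$ of degree $\deg\widetilde u$ whose mean function in $\sB$ is $\widetilde u$. The map $K$ is linear and fixes constants. For $x\in\Sigma$, each term of \eqref{eq:morris-var} is no larger in $\sB$ than in $\sA$.

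Let $f^\star=K^{\otimes N}f$. It has the same mean as $f$ and no larger degree, as we see monomial by monomial. The variance bound is Lemma~\ref{lem:tensor} with $\theta=\EE_{A_{\bx}}f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) Take $s=(y-\mu)/\sqrt{V(\mu)}$. The first quantity in \eqref{eq:regular} equals $V(x)/V(\mu)+z^2$. For the others, we use the Parseval identity associated to \eqref{eq:morris}, from \cite[Section~3.3]{Kun20}:
\[
\int\frac{dA_t\,dA_{t'}}{dA_x}=\sum_{k\ge0}\frac{\widehat a_k}{k!}z_x(t)^kz_x(t')^k.
\]
Since $\widehat a_k/k!\le(1+|v_2|)^k$, both sides are finite and analytic when $z_x(t)$ and $z_x(t')$ are small in terms of $v_2$. We have $s\,dA_\mu=\sqrt{V(\mu)}\,\partial_t\,dA_t|_{t=\mu}$. Put $\zeta:=z_x(\mu)$, so that $\zeta^2=z^2V(\mu)/V(x)$. Differentiating the identity at $t=t'=\mu$ shows that the second and third quantities in \eqref{eq:regular} are
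\[
\frac{V(\mu)}{V(x)}\sum_{k\ge1}\frac{\widehat a_k}{k!}k^2\zeta^{2k-2}\qquad\text{and}\qquad\sum_{k\ge2}\frac{\widehat a_k}{k!}(k-1)^2\zeta^{2k}.
\]
These are $1+O(\tau)$ and $O(z^4)$, with constants depending only on $v_2$.

(b) Let $U=-\log w$. Since $U''$ is bounded, $\log(w(y-t)/w(y))=tU'(y)+O(t^2)$ uniformly in $y$ and $t$. Integrating gives $\EE_0e^{tU'}\le e^{O(t^2)}$, so $U'$ is centered and subgaussian. Take $s=U'/\sqrt I$. For $|z|\le1$, we have $L_z^{\pm1}=O(e^{|s|})$ and $|L_z-1-zs|=O(z^2(1+s^2)e^{|s|})$. The latter gives the third bound in \eqref{eq:regular}, and dominated convergence gives the first two.

(c) This is immediate from $1-\tau\le L_z\le1+\tau$.
\end{proof}

\subsection{Two-valued signals: Proof of Theorem~\ref{thm:binary}}\label{sec:binary}

\begin{lemma}\label{lem:scalar}
Suppose $J_{\sA}\le J_{\sB}$. For any bounded $v$ and weights $\omega_0,\omega_1>0$, there is a bounded $v'$ with $\EE_{B_x}v'=\EE_{A_x}v$ for $x=0,1$ and
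\[
\sum_x\omega_x\Var_{B_x}(v')\le\sum_x\omega_x\Var_{A_x}(v).
\]
\end{lemma}
\begin{proof}
Normalize the weights to $1-\alpha$ and $\alpha$, and let $b:=\EE_{A_1}v-\EE_{A_0}v$. If $b=0$, take $v'$ constant. Otherwise, the right-hand side equals $\Var_{A_\alpha}(v)-\alpha(1-\alpha)b^2$, and Cauchy--Schwarz gives $b^2\le J_{\sA}(\alpha)\Var_{A_\alpha}(v)$. In particular $J_{\sB}(\alpha)>0$. Take
\[
v'=\text{const}+\frac{b}{J_{\sB}(\alpha)}\cdot\frac{dB_1-dB_0}{dB_\alpha},
\]
with the constant chosen to match the mean at $x=0$. This is bounded, its two means differ by $b$, and $\Var_{B_\alpha}(v')=b^2/J_{\sB}(\alpha)\le\Var_{A_\alpha}(v)$.
\end{proof}

The best replacement for $v$ depends on the weights, which in many dimensions depend on the other observations. Letting $v'$ depend on those observations directly would raise the degree. We avoid this by diagonalizing.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
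For $N=D=1$ and $\theta=x\sim\mathsf{Ber}(\alpha)$, the optimal error is $\alpha(1-\alpha)-\alpha^2(1-\alpha)^2J(\alpha)$. So statement 2 implies statement 1.

For the converse, it suffices to replace $\sA$ by $\sB$ in one coordinate $i$, with arbitrary channels in the others. Write $f\in\sF_D$ as
\[
f=g_0+\sum_{j=1}^mu_j(y_i)\,g_j,
\]
where the $g_j$ do not involve $y_i$, $g_0\in\sF_D$, and $g_1,\dots,g_m\in\sF_{D-1}$. Let $\bm u=(u_1,\dots,u_m)$. For $x=0,1$, let $R_x$ be the positive semidefinite matrix with entries $\EE[g_jg_l\mathbf 1\{x_i=x\}]$. Integrating out $y_i$ first,
\begin{equation}\label{eq:split}
\EE(f-\theta)^2=\EE\Big(g_0+\sum_j(\EE_{A_{x_i}}u_j)g_j-\theta\Big)^2+\sum_x\Tr\big(R_x\Cov_{A_x}(\bm u)\big).
\end{equation}

Fix $\gamma>0$. Two positive definite matrices can be simultaneously diagonalized by congruence, so $R_x+\gamma I=W^\top\Omega_xW$ with $W$ invertible and $\Omega_0,\Omega_1$ positive and diagonal. For $\bm v=W\bm u$,
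\[
\sum_x\Tr\big((R_x+\gamma I)\Cov_{A_x}(\bm u)\big)=\sum_j\sum_x(\Omega_x)_{jj}\Var_{A_x}(v_j).
\]
Apply Lemma~\ref{lem:scalar} to each $v_j$ with weights $(\Omega_x)_{jj}$, and set $\bm u'=W^{-1}\bm v'$. The function $g_0+\sum_ju_j'g_j$ lies in $\sF_D$. For this function in the new channel, the first term of \eqref{eq:split} is unchanged, and the second grows by at most $\gamma\sum_x\Tr\Cov_{A_x}(\bm u)$. Letting $\gamma\to0$ proves statement 2.

For the last claim, let $b:=\EE_{A_1}u-\EE_{A_0}u$ and $Ku:=\EE_{A_0}u+by/\delta$. This preserves both means. Its variance is $b^2/\delta^2$, which by Cauchy--Schwarz is at most $\Var_{A_x}(u)$ for both $x$. Apply Lemma~\ref{lem:tensor}.
\end{proof}

\section{Tests from the low-degree likelihood ratio}

A polynomial with a large mean need not typically be large. We show that a smoothed version of its square is typically large, by bounding the expectation of its reciprocal. The inequality is of reverse hypercontractive type \cite{Bor82,MOS13}. Restricting to multilinear polynomials lets us prove it from two moments alone.

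\subsection{A harmonic mean inequality}

Let $\rho:=1/(1+\sqrt M)$ and $\bar\rho:=1-\rho$, so that $\rho^2M=\bar\rho^2$. Given $\bxi$, form $\widetilde\bxi$ by keeping each coordinate independently with probability $\rho$, and otherwise replacing it by an independent uniform sign. For a multilinear polynomial $F(\bxi)=\sum_Sc_S\prod_{i\in S}\xi_i$, define
\begin{equation}\label{eq:g}
g(\bxi):=\EE[F(\widetilde\bxi)^2\mid\bxi]=\sum_{S,T}c_Sc_T\prod_{i\in S\triangle T}\rho\xi_i\prod_{i\in S\cap T}(\rho\xi_i^2+\bar\rho).
\end{equation}

\begin{lemma}\label{lem:harmonic}
If the $\xi_i$ are independent with mean $z_i/\rho$ and variance at most $M$, then $\EE[1/g(\bxi)]\le1/F(\bz)^2$, with the convention $1/0=\infty$.
\end{lemma}
\begin{proof}
Let $g_j:=\EE[F(\widetilde\xi_1,\dots,\widetilde\xi_j,z_{j+1},\dots,z_N)^2\mid\bxi]$, so that $g_0=F(\bz)^2$ and $g_N=g$. It suffices to show that $\EE_{\xi_j}[1/g_j]\le1/g_{j-1}$ for fixed $\xi_1,\dots,\xi_{j-1}$.

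Write $F(\widetilde\xi_1,\dots,\widetilde\xi_{j-1},t,z_{j+1},\dots,z_N)=a+tb$. Here $a$ and $b$ lie in the $L^2$ space of the resampling randomness. With $\nu:=\|a\|^2+\|b\|^2$,
\[
g_{j-1}=\|a+z_jb\|^2,\qquad g_j=\rho\|a+\xi_jb\|^2+\bar\rho\nu.
\]
We may assume $g_{j-1}>0$, so that $\nu>0$. Decompose
\[
a+z_jb=\rho(a+\xi_jb)+k,\qquad k:=\bar\rho a-(\rho\xi_j-z_j)b.
\]
Since $\rho\xi_j-z_j$ is centered with variance at most $\bar\rho^2$, we have $\EE_{\xi_j}\|k\|^2\le\bar\rho^2\nu$. By the triangle and Cauchy--Schwarz inequalities,
\[
g_{j-1}\le\big(\rho\|a+\xi_jb\|+\|k\|\big)^2\le g_j\Big(\rho+\frac{\|k\|^2}{\bar\rho\nu}\Big).
\]
Dividing by $g_j$ and averaging gives $\EE_{\xi_j}[g_{j-1}/g_j]\le\rho+\bar\rho=1$.
\end{proof}

\subsection{Choosing the polynomial: Proofs of Theorem~\ref{thm:converse} and Corollary~\ref{cor:dichotomy}}

Let $\Phi(\bz):=(\prod_{i\in S}z_i)_{|S|\le D}$, so that \eqref{eq:adv} is the infimum of $\|\EE_{\sP'}\Phi\|^2$.

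\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The vectors $\EE_{\sP'}\Phi$ with $\sP'\le\sP/\eta$ form a convex set. The point of least norm in its closure has norm $\Lambda\ge1$; write it as $\Lambda\bm c$ with $\|\bm c\|=1$. By convexity, the polynomial $F:=\langle\bm c,\Phi\rangle$ satisfies
\begin{equation}\label{eq:cvar}
\EE_{\sP'}F\ge\Lambda\qquad\text{for all }\sP'\le\sP/\eta.
\end{equation}
Hence $\sP[F<\Lambda]<\eta$, since otherwise conditioning on this event would contradict \eqref{eq:cvar}.

Define $g$ by \eqref{eq:g}. In case 1, the $\widetilde\xi_i$ are independent and centered with variance at most $1$. So $\EE g\le\|\bm c\|^2=1$, and Markov's inequality applies. In case 2, for each $\bz$ with $F(\bz)\ge\Lambda$, Lemma~\ref{lem:harmonic} gives $\Pr[g<\Lambda\mid\bz]\le\Lambda\,\EE[1/g\mid\bz]\le1/\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
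Part 1 is Theorem~\ref{thm:converse} with $\eta\to0$ slowly enough. For part 2, suppose strong separation is possible. Apply Theorem~\ref{thm:transfer} with the Gaussian channel as $\sB$. This gives a multilinear polynomial $F=\langle\bm c,\Phi\rangle$ whose second moment under the null is $\|\bm c\|^2\to0$, and whose mean squared distance from $1$ under the alternative tends to zero. By Jensen's inequality, $\EE_{\sP}(F(\bz)-1)^2\to0$. So, for fixed $\eta$ and uniformly over $\sP'\le\sP/\eta$,
\[
1-o(1)\le\EE_{\sP'}F\le\|\bm c\|\,\|\EE_{\sP'}\Phi\|.
\]
Therefore $\Adv_{D,\eta}\to\infty$ for every fixed $\eta$.
\end{proof}

\begin{remark}[Finding the coefficients]\label{rem:compute}
Suppose we can sample from $\sP$, which is supported on $[-1,1]^N$, and we know a number $1\le\Lambda_0\le\Lambda$. Let $t$ be an $\eta$-quantile of $F(\bz)$. Applying \eqref{eq:cvar} to the lowest $\eta$ fraction of the mass gives $t-\EE(t-F)_+/\eta\ge\Lambda_0$. So $t\ge\Lambda_0$, and the convex loss $\EE(1-\langle\bm c',\Phi\rangle/\Lambda_0)_+$ is at most $\eta$ at the point $\bm c'=\Lambda_0\bm c/t$ of the unit ball. Since $\|\Phi\|^2\le(N+1)^D$, projected stochastic subgradient descent reaches expected loss $2\eta$ in time $N^{O(D)}/\eta^2$. The resulting polynomial is at least $\Lambda_0/2$ except with probability $4\eta$, and the proof above applies with threshold $\Lambda_0/2$.
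\end{remark}

\section{Applications}

\subsection{Hypergraph block models: Proof of Theorem~\ref{thm:gsbm}}

Let $e_d$ denote the elementary symmetric polynomial of degree $d$. The terms of \eqref{eq:adv} with $|S|=d$ sum to $\EE\,e_d(\bw)$, where $w_i=z_iz_i'$ for two independent draws from $\sP'$. We compare this with the overlap $r=\sum_iw_i$. Related comparisons appear in \cite{Kun24a}.

\begin{lemma}\label{lem:elementary}
Let $d$ be even and $\|\bw\|_2\le B:=1/11$. Then $e_d(\bw)\ge-2$. If $r\ge d$, then $e_d(\bw)\ge r^d/(2\,d!)$.
\end{lemma}
\begin{proof}
Let $G(t)=\prod_i(1+tw_i)e^{-tw_i}=\sum_kG_kt^k$, so that $G_0=1$, $G_1=0$, and
\[
e_d(\bw)=\sum_{k=0}^dG_k\frac{r^{d-k}}{(d-k)!}.
\]
For complex $u$, we have $|(1+u)e^{-u}|\le e^{|u|^2/2}$. Cauchy's estimate on the circle $|t|=1/B$ then gives $|G_k|\le2B^k$. If $|r|\ge4dB$, then $|d!\,e_d(\bw)/r^d-1|\le2\sum_{k\ge2}4^{-k}=\frac16$. Otherwise, $|e_d(\bw)|\le2(4B)^d\sum_jd^j/j!\le2(4eB)^d\le2$.
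\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gsbm}]
Let $\sP$ be the law of $z_e=\delta_0\phi(\sigma_e)$, where $\delta_0^2=C_0n^{p_*/2-p}D^{1-p_*/2}$ and $C_0$ is a large constant. Let $d\in\{D-1,D\}$ be even and $\eta=d^{-1/4}$. We will show that $\Adv_{D,\eta}(\sP)^2\ge2^d$ for large $n$.

This suffices, by Theorem~\ref{thm:converse} and Remark~\ref{rem:compute}, when $\delta=(1+\sqrt M)\delta_0$. If $\delta$ is larger by a factor $L$, we divide each coefficient $c_S$ by $L^{|S|}$, which only decreases $\|\bm c\|$.

Fix $\sP'\le\sP/\eta$, and write its density as a function $h(\sigma)\le1/\eta$ of the labels. Let $\pi_\gamma$ be the law of a pair of labelings in which, independently for each $v$, the label $\sigma_v'$ equals $\sigma_v$ with probability $\gamma$ and is otherwise drawn afresh. Take $\gamma=\sqrt{d/n}$. Below, implicit constants and $c_1>0$ depend only on $\phi$.

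\medskip
\emph{Step 1: The overlap under $\pi_\gamma$.}
Let $\phi=\sum_{S\subseteq[p]}\phi_S$ be the Hoeffding decomposition. Its lowest non-zero terms have $|S|=p_*$. Hence
\[
\EE_{\pi_\gamma}r=\delta_0^2\binom np\sum_S\gamma^{|S|}\|\phi_S\|^2=\Omega(\delta_0^2n^p\gamma^{p_*}),\qquad R:=\tfrac12\EE_{\pi_\gamma}r\ge c_1C_0d.
\]
Now condition on both labels of $j$ vertices of a set $e$. As a function of the remaining labels, $\phi$ has no Hoeffding terms of order below $p_*-j$. So the conditional mean of $\phi(\sigma_e)\phi(\sigma_e')$ is at most $\gamma^{(p_*-j)_+}$ in absolute value. The terms of $r$ for two sets sharing $j\ge1$ vertices therefore have covariance at most $\delta_0^4\gamma^{2(p_*-j)_+}$. There are $O(n^{2p-j})$ such pairs, and disjoint sets give independent terms. Thus
\[
\frac{\Var_{\pi_\gamma}(r)}{(\EE_{\pi_\gamma}r)^2}=O\Big(\sum_{j=1}^p(n\gamma^2)^{-j}\Big)=O(1/d),
\]
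and $\pi_\gamma[r<R]=O(1/d)$ by Chebyshev's inequality.

\medskip
\emph{Step 2: Changing measure.}
The density $W=d\pi_\gamma/d\pi_0$ has $\EE_{\pi_\gamma}W=(1+(q-1)\gamma^2)^n\le e^{(q-1)d}$. So $\pi_\gamma[W>e^{qd}]\le e^{-d}$. The Hoeffding decomposition of $h$ shows that $\EE_{\pi_\gamma}[h(\sigma)h(\sigma')]\ge(\EE h)^2=1$. For large $n$,
\[
\EE_{\pi_\gamma}\big[h(\sigma)h(\sigma')\mathbf1\{r\ge R,\ W\le e^{qd}\}\big]\ge1-O\Big(\frac1{d\eta^2}\Big)\ge\frac12.
\]
Consequently, two independent draws from $\sP'$ have $r\ge R$ with probability at least $\frac12e^{-qd}$.

\medskip
\emph{Step 3: The norm.}
We have $\|\bw\|_2\le\delta_0^2n^{p/2}\le C_0D^{1-p_*/2}\to0$, because $p_*\ge3$. Choose $C_0$ so that $c_1C_0\ge3e^q$; in particular $R\ge d$. By Lemma~\ref{lem:elementary} and $d^d\ge d!$,
\[
\EE\,e_d(\bw)\ge\frac{R^d}{4\,d!}e^{-qd}-2\ge\frac{3^d}{4}-2\ge2^d
\]
for large $n$, uniformly in $\sP'$.
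\end{proof}

\subsection{The limits of reductions: Proof of Proposition~\ref{prop:no-reduction}}

\begin{proof}
Given $\by$ and $\bm b$, the $z_i$ are independent, with $\EE[z_i\mid\by]=\delta\tanh(\delta y_i)$. So $\langle\bz,\bm b\rangle$ has conditional mean at most $\delta^2\|\by\|_1$ and conditional variance at most $N\delta^2$. We have $N\delta^2\to\infty$, and $\|\by\|_1/N\to\sqrt{2/\pi}$ in probability. With high probability, therefore,
\[
\langle\bz,\bm b\rangle\le\big(\sqrt{2/\pi}+o(1)\big)N\delta^2.
\]
For independent signs with means $cz_i$, the same inner product is $(c+o(1))N\delta^2$ with high probability. The two joint laws of $(\bz,\bm b)$ are thus asymptotically singular.
\end{proof}

\end{document}
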